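\documentclass[12pt]{iopart}

\newcommand\ba{\begin{eqnarray}}
\newcommand\ea{\end{eqnarray}}
\newcommand\et{{\it et al.~}}
\newcommand\cX{{\cal X}}
\newcommand\cS{{\cal S}}
\newcommand\xt{x_{\rm max}}
\newcommand\xb{x_{\rm min}}
\newcommand\av[1]{\langle #1 \rangle}

\begin{document}

\title[Binary Black Holes: Spins from Formation to the Last Orbits]
{Closed-Form Evolution of Binary Black Hole Spins from Formation to the Last Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formulas for the remnant of a black hole merger need the spins during the last orbits, while astrophysical models supply them at formation. The two are connected by the precession-averaged post-Newtonian equation, which is currently integrated numerically. We solve this equation for arbitrary masses and spins, obtaining the tilts at infinite separation in terms of complete elliptic integrals. We also bound the error of the precession average for generic binaries, uniformly in the mass ratio, and give its leading correction in closed form. For nearly equal masses the solution becomes elementary: the total spin near merger is a piecewise linear function of the cosines of the tilts at formation. We describe the consequences for kicks, spin flips and the final spin.
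\end{abstract}

\section{Introduction}
\label{introduction}

When two black holes ({\bf BH}) merge, the mass, spin and recoil of the remnant depend on how the two spins were oriented. In their review of binary black hole ({\bf BBH}) simulations, Marronetti and Tichy \cite{MT11} describe the prediction of the remnant as a map from eight initial parameters: the mass ratio, six spin components, and an orbital frequency that marks the start of the inspiral. The early formulas for this map \cite{TM08,BR09} have since been improved considerably \cite{HBR16,Varma19,Islam26}. They are calibrated, however, on simulations that start shortly before the merger. Real binaries form at far larger separations, and precession rearranges their spins on the way in \cite{Schnittman04,KSB10a,KSB10b}.

The standard tool for this long stretch is due to Kesden \et \cite{Kesden15} and Gerosa \et \cite{Gerosa15}. They averaged the second post-Newtonian (2PN) precession equations \cite{Racine08} over a precession cycle and reduced the inspiral to one nonlinear differential equation. This equation is used to connect formation to remnant \cite{Reali20} and to quote the spin tilts of observed binaries at infinite separation \cite{JKG22}. Its right-hand side is known in terms of elliptic integrals \cite{Chatz17,Klein21}, but the equation itself is integrated numerically, also in its most refined formulation \cite{Gerosa23}. Johnson-McDaniel \et \cite{JKG22} assessed the accuracy of the averaging empirically, and showed that the limit of equal masses is singular.

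The conservative dynamics is better understood. Correia \cite{Correia16} noted that the orbit-averaged system is Hamiltonian and integrable. Colin \et \cite{Colin26} recently constructed its action-angle variables, following the method of Tanay \et \cite{Tanay23}, and showed why isotropic spins remain isotropic. Podr\'apsk\'y and Witzany \cite{PW26} separated the conservative motion through 2.5PN order and proposed averaging the radiation reaction to obtain the drift of the actions.

We show here that one suitably chosen action does not drift at all, and that its value is the projection of the heavier hole's spin on the orbital axis at infinite separation. This solves the precession-averaged equation (Theorem 1). We then remove the average and bound the error (Theorem 2), and we resolve the equal-mass limit (Corollary 1). To our knowledge these results are new. The tools are classical: adiabatic invariance and averaging \cite{AKN06}, applied to the system of two coupled angular momenta \cite{SZ99}, whose action integrals have been studied in symplectic geometry \cite{ADH18}. Our results concern the 2PN orbit-averaged model of the inspiral. The merger itself still requires numerical relativity. We use units in which $G=c=1$ and the total mass is $M=1$.

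\section{Binary Black Holes: Spin Evolution During the Inspiral}

\subsection{The Precession Equations}
\label{equations}

Consider a quasi-circular BBH with masses $m_1>m_2$, separation $r$ and spins $\vec S_i=m_i^2\vec\chi_i$. We define
\[
\eta=m_1m_2,\qquad \delta=m_1-m_2,\qquad \rho=\sqrt r,\qquad \vec a_i=\vec S_i/m_i .
\]
The orbital angular momentum is $\vec L=\eta\rho\,\hat L$, the total is $\vec J=\vec L+\vec S_1+\vec S_2$, and the effective spin is $\xi=(\vec a_1+\vec a_2)\cdot\hat L$. The orbit-averaged equations \cite{Racine08,Gerosa23} are
\ba
\frac{d\vec S_i}{dt}=\frac1{2r^3}\left\{\left[1+\frac3{m_i}\left(1-\frac\xi\rho\right)\right]\vec L+\vec S_j\right\}\times\vec S_i \qquad (j\ne i), \label{prec}\\
\frac{d\vec L}{dt}=-\frac{d\vec S_1}{dt}-\frac{d\vec S_2}{dt}+\frac{dL}{dt}\hat L . \label{precL}
\ea
Let $g=3(1-\xi/\rho)/(2r^3)$ and $d\tau=g\,dt$. We pass to the frame that rotates with angular velocity $\vec J/(2r^3)+g(\vec a_1+\vec a_2+m_1\rho\hat L)$. In this frame $\hat L$ is constant, and
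\begin{equation}
\frac{d\vec a_1}{d\tau}=\vec a_1\times(B\hat L+\vec a_2),\qquad
\frac{d\vec a_2}{d\tau}=\vec a_2\times\vec a_1,\qquad B\equiv\delta\rho .
\label{spins}
\end{equation}
These are two coupled spins in a magnetic field $B$ that is slowly switched off. No approximation has been made in passing to (\ref{spins}), and $a_1$, $a_2$ and $\xi$ are constant however $B$ varies.

Let $\theta_i$ be the tilt of $\vec a_i$ with respect to $\hat L$. We describe the spins by $x=a_1\cos\theta_1$ and by the azimuth $\phi$ of $\vec a_2$ relative to $\vec a_1$ around $\hat L$. Then $a_2\cos\theta_2=\xi-x$, and $x$ lies between
\[
\xb=\max(-a_1,\xi-a_2)\qquad{\rm and}\qquad \xt=\min(a_1,\xi+a_2).
\]
With $Q(x)=(a_1^2-x^2)\,[a_2^2-(\xi-x)^2]$ and $W=\sqrt Q$, set
\begin{equation}
H=Bx+\vec a_1\cdot\vec a_2=Bx+x(\xi-x)+W\cos\phi .
\label{ham}
\end{equation}
Equations (\ref{spins}) become
\ba
\frac{dx}{d\tau}=W\sin\phi=-\frac{\partial H}{\partial\phi},\nonumber\\
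\frac{d\phi}{d\tau}=B+\xi-2x+W'\cos\phi=\frac{\partial H}{\partial x}. \label{canon}
\ea
The value $h$ of $H$ determines the total angular momentum through
\begin{equation}
J^2=L^2+2m_2L\xi+S_1^2+S_2^2+2\eta h .
\label{J}
\end{equation}
The separation is thus a parameter of a Hamiltonian system whose phase space and area element $dx\,d\phi$ do not change during the inspiral. Everything below follows from this fact.

\subsection{Nutation Cycles}
\label{cycles}

We call $(a_1,a_2,\xi)$ {\it regular} if $a_1,a_2>0$, $|\xi|<a_1+a_2$ and $|\xi|\neq|a_1-a_2|$. For given nonzero spin magnitudes this excludes at most four values of $\xi$, those of the configurations with both spins along $\pm\hat L$. Regularity is assumed unless stated otherwise.

For a regular triple $Q$ has simple zeros at $\xb$ and $\xt$. With $U=W\cos\phi$ and $V=W\sin\phi$, the phase space $\cS$ is the smooth surface of revolution $U^2+V^2=Q(x)$. It is a sphere with poles at $\xb$ and $\xt$. The area element is smooth and nondegenerate at the poles, because $dU\wedge dV=\frac12Q'\,dx\wedge d\phi$.

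At fixed $B$ the motion on the level $H=h$ obeys $W\cos\phi=N(x)$ and $(dx/d\tau)^2=P(x)$, where $N(x)=x^2-(B+\xi)x+h$ and
\ba
P=Q-N^2&=&2Bx^3-(B^2+2B\xi+2h+a_1^2+a_2^2)\,x^2\nonumber\\
&&+\,2[\xi a_1^2+h(B+\xi)]\,x+a_1^2(a_2^2-\xi^2)-h^2 . \label{cubic}
\ea
This is the cubic of Refs.~\cite{Klein21,Gerosa23} in our variables. To include infinite separation we put $\beta=B/(1+B)\in[0,1]$ and $H_\beta=(1-\beta)H$. The function $H_\beta$ is smooth on $\cS\times[0,1]$, and equals $x$ at $\beta=1$.

The critical points of $H$ are the spin-orbit resonances of Schnittman \cite{Schnittman04}. Mould and Gerosa \cite{MG20} showed that there are two. We also need them to be nondegenerate, so we give a direct proof.

\medskip\noindent{\bf Lemma 1.} {\it For each $\beta\in[0,1]$ the only critical points of $H_\beta$ are one nondegenerate maximum and one nondegenerate minimum. Every intermediate level is a single closed curve.}

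\medskip\noindent{\it Proof.} At $\beta=1$ the critical points are the poles, which are nondegenerate since $Q'\ne0$ there. For $\beta<1$ the poles are not critical, since $dH=dU$ at a pole. A critical point therefore has $\xb<x_0<\xt$ and $\cos\phi=\sigma=\pm1$.

Write $H_\sigma(x)=Bx+x(\xi-x)+\sigma W$, so that $P=(H_+-h)(h-H_-)$. At the critical level $P(x_0)=P'(x_0)=0$, and the Hessian of $H$ has determinant $-\sigma WH_\sigma''=-P''(x_0)/2$. Now $P=(x-x_0)^2\Lambda(x)$, with $\Lambda$ linear of slope $2B$. Since $P(\xt)=-N(\xt)^2\le0$, we have $\Lambda(x_0)<0$ if $B>0$. If $B=0$, (\ref{cubic}) gives $\Lambda=-|\vec a_1+\vec a_2|^2$, which is negative for a regular triple.

The determinant is thus always positive, and every critical point is a nondegenerate extremum. By the Poincar\'e-Hopf theorem a sphere carries exactly two such points. With no saddles, the intermediate levels are connected. $\Box$

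\medskip
On an intermediate level, or {\it cycle}, $x$ sweeps an interval $[x_-,x_+]$ bounded by roots of $P$. For $B>0$ the third root satisfies $x_3>\xt$, because $P\to+\infty$ and either $P(\xt)<0$, or $P(\xt)=0$ and $P'(\xt)=Q'(\xt)<0$. The motion is the familiar one \cite{Chatz17,Klein21}:
\ba
x=x_-+(x_+-x_-)\,{\rm sn}^2u=x_3-(x_3-x_-)\,{\rm dn}^2u,\qquad u=\lambda\tau,\label{sn}\\
\lambda^2=\frac B2(x_3-x_-),\qquad k^2=\frac{x_+-x_-}{x_3-x_-}. \nonumber
\ea
Here $k$ is the elliptic modulus, and $K$ and $E$ will denote the complete integrals. The period is $T=2K/\lambda$ and the frequency is $\omega=2\pi/T$. Brackets denote the time average over a cycle, so that $\av x=x_3-(x_3-x_-)E/K$.

Our central quantity is
\begin{equation}
\fl\qquad \cX(h,B)=\xt-\frac1{2\pi}\,{\rm Area}\{H\ge h\}
=\xt-\frac1\pi\int_{\xb}^{\xt}\alpha(x)\,dx .
\label{defX}
\end{equation}
Here $\alpha=\arccos(N/W)$, continued by $0$ where $N>W$ and by $\pi$ where $N<-W$. For a point $z\in\cS$ we write $X(z,B)=\cX(H(z,B),B)$.

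\medskip\noindent{\bf Lemma 2.} {\it The functions $X$ and $\omega/(1+B)$ are smooth on $\cS\times[0,1]$ as functions of $(z,\beta)$, and the second is strictly positive. Both depend smoothly on the regular triple. Moreover $X=x+O(1/(1+B))$ uniformly, and}
\begin{equation}
\frac{\partial\cX}{\partial h}=\frac1\omega,\qquad
\frac{\partial\cX}{\partial B}=-\frac{\av x}\omega,\qquad
\partial_BX\big|_z=\frac{x-\av x}\omega .
\label{derivs}
\end{equation}

\noindent{\it Proof.} The area in (\ref{defX}) is also that of a superlevel set of $H_\beta$. Away from the critical levels it is smooth in the level and in $\beta$, with nonzero derivative in the level.

Near the maximum, the Morse lemma with parameters gives coordinates $y=(y_1,y_2)$ in which $H_\beta$ equals its maximum minus $|y|^2$. The area element is $\gamma(y,\beta)\,d^2y$ with $\gamma>0$ smooth. The disc $|y|^2\le b$ has area $b\int_{|y|\le1}\gamma(\sqrt b\,y,\beta)\,d^2y$. The integral is a smooth even function of $\sqrt b$, hence a smooth function of $b$ \cite{Whitney43}, and it is positive at $b=0$. The minimum is treated in the same way.

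So $X$ is a smooth function of $(H_\beta,\beta)$ with $\partial X/\partial H_\beta>0$, up to and including the extrema. The triple can be carried along as a further parameter. At $\beta=1$ the definition gives $X=x$, and $1-\beta=1/(1+B)$.

Finally, on $(x_-,x_+)$ we have $\partial_h\alpha=-P^{-1/2}$ and $\partial_B\alpha=xP^{-1/2}$. Elsewhere $\alpha$ is locally constant, and it is continuous at $x_\pm$ if the cycle misses the poles. Since $T=2\int dx/\sqrt P$, the first two relations in (\ref{derivs}) follow, and they extend to all levels by continuity. The third is the chain rule. The first also gives $\omega/(1+B)=(\partial X/\partial H_\beta)^{-1}$. $\Box$

\subsection{Solution of the Precession-Averaged Inspiral}
\label{solution}

The precession-averaged equation of Refs.~\cite{Kesden15,Gerosa15} is
\begin{equation}
\frac{d\kappa}{dw}=\av{S^2},\qquad \kappa=\frac{J^2-L^2}{2L},\qquad w=\frac1{2L},
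\label{ode}
\end{equation}
where $\vec S=\vec S_1+\vec S_2$. We denote the tilts at infinite separation by $\theta_{i\infty}$.

\medskip\noindent{\bf Theorem 1.} {\it The solutions of (\ref{ode}) are exactly the curves on which $\cX(h,B)$ is constant, and}
\begin{equation}
a_1\cos\theta_{1\infty}=\cX(h,B),\qquad a_2\cos\theta_{2\infty}=\xi-\cX(h,B).
\label{main}
\end{equation}
{\it For $B>0$ and any cycle that misses the poles,}
\ba
\fl\qquad \cX=\xt\,\Theta[N(\xt)]+\xb\,\Theta[-N(\xb)]\nonumber\\
\fl\qquad\qquad+\frac1{\pi\lambda}\Bigg\{(a_1^2+a_2^2+2h-B\xi-Bx_3)K+B(x_3-x_-)E\nonumber\\
\fl\qquad\qquad\qquad\qquad+\frac12\sum_c\frac{c\,N(c)}{x_--c}\,\Pi\!\left(\frac{x_+-x_-}{c-x_-},k\right)\Bigg\}.
\label{closed}
\ea
{\it Here $\Theta$ is the unit step, $c$ runs over the four numbers $\pm a_1$ and $\xi\pm a_2$, and $\Pi(n,k)=\int_0^Kdu/(1-n\,{\rm sn}^2u)$. On the remaining levels $\cX$ is given by continuity.}

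\medskip\noindent{\it Proof.} By (\ref{J}) and (\ref{ham}),
\[
\fl\qquad \kappa=m_2\xi+w(S_1^2+S_2^2+2\eta h),\qquad S^2=S_1^2+S_2^2+2\eta(h-Bx).
\]
Since $w\,dB/dw=-B$, equation (\ref{ode}) is equivalent to $dh/dB=\av x$. Along any curve $h(B)$, (\ref{derivs}) gives
\[
\frac{d\cX}{dB}=\frac1\omega\left(\frac{dh}{dB}-\av x\right),
\]
which proves the first claim. By Lemma 2, $x-\cX\to0$ on the whole cycle as $B\to\infty$, which proves (\ref{main}).

To evaluate $\cX$ we integrate (\ref{defX}) by parts. At a pole, $\alpha=0$ if $N>0$ and $\alpha=\pi$ if $N<0$. The half cycle on which $x$ increases is $\phi=\alpha(x)$, and the other half is its mirror image. Therefore
\begin{equation}
\fl\qquad \cX=\xt\,\Theta[N(\xt)]+\xb\,\Theta[-N(\xb)]+\frac T{2\pi}\left\langle x\frac{d\phi}{d\tau}\right\rangle .
\label{parts}
\end{equation}
The numbers $c$ are the roots of $Q$. They satisfy $\sum c=2\xi$ and $W'/W=\frac12\sum(x-c)^{-1}$. Also $N(x)/(x-c)=N(c)/(x-c)+x+c-B-\xi$. Substituting $\cos\phi=N/W$ in (\ref{canon}) then gives
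\[
\frac{d\phi}{d\tau}=-B+\frac12\sum_c\frac{N(c)}{x-c}.
\]
We multiply by $x$ and use $\frac12\sum N(c)=a_1^2+a_2^2+2h-B\xi$, to find
\[
x\frac{d\phi}{d\tau}=a_1^2+a_2^2+2h-B\xi-Bx+\frac12\sum_c\frac{c\,N(c)}{x-c}.
\]
By (\ref{sn}), the average of $(x-c)^{-1}$ is $\Pi/[K(x_--c)]$, with $\Pi$ evaluated as in (\ref{closed}). Inserting this, $\av x$ and $T/2\pi=K/(\pi\lambda)$ in (\ref{parts}) gives (\ref{closed}). $\Box$

\medskip
The theorem has a simple interpretation. Rank all spin orientations with the given $\xi$ by their value of $J$, weighting them isotropically. {\it A binary keeps its percentile in this ranking throughout the inspiral.}

Evolving backwards takes one evaluation of (\ref{closed}). Evolving forwards takes the inversion of a strictly increasing function of $h$, whose derivative $1/\omega$ is known. For non-regular triples with $\xb<\xt$, the integral (\ref{defX}) is still continuous in all its arguments and strictly increasing over the range of $H$. Both maps therefore extend to them by continuity. Equation (\ref{ode}) also holds for eccentric orbits \cite{Yu20,JKG22}, so the theorem applies to these with $\rho=L/\eta$.

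At large $B$ the inversion can be done explicitly. For $\xb<\cX<\xt$ the cycle is then a graph $x(\phi)$ whose mean over $\phi$ is $\cX$. It solves $x=y-R(x,\phi)/B$, where $y=h/B$, $R=v+W\cos\phi$ and $v(x)=x(\xi-x)$. Lagrange's inversion theorem gives the series, convergent for large $B$,
\[
\cX=y+\sum_{n\ge1}\frac{(-1)^n}{n!\,B^n}\frac{d^{\,n-1}}{dy^{\,n-1}}\,\overline{R^n}(y).
\]
The means over $\phi$ are polynomials: $\overline R=v$, $\overline{R^2}=v^2+Q/2$, $\overline{R^3}=v^3+3vQ/2$, and so on. Reverting the series yields
\begin{equation}
h=B\cX+v-\frac{Q'}{4B}+\frac{(v'Q)'}{4B^2}+O(B^{-3}),
\end{equation}
with $v$, $Q$ and their derivatives evaluated at $\cX$.

\subsection{Removing the Precession Average}
\label{error}

We now return to equations (\ref{prec}) and (\ref{precL}), which follow every cycle. We write the rate of inspiral, for $\rho\ge\rho_0\ge2$, as
\begin{equation}
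\fl\qquad \frac{d\tau}{d\rho}=-\frac{1+\epsilon}{f(\rho)},\qquad
|f^{(n)}|\le\frac{C_0}{\rho^{\,n+1}}\quad(n=0,1,2),\qquad |\epsilon|\le\frac{C_0}{\rho^3}.
\label{rate}
\end{equation}
The function $f>0$ may depend on the constants of the motion, and $\epsilon$ may depend in any continuous way on the spin directions. The quadrupole formula $dr/dt=-64\eta/(5r^3)$ corresponds to $\epsilon=0$ and $f=64\eta/[15(\rho-\xi)]$. The spin directions first enter the rate at relative order $\rho^{-3}$ \cite{Kidder95}, so (\ref{rate}) also accommodates the higher PN corrections to $dr/dt$.

Let $Z(u)=\int_0^u({\rm dn}^2u'-E/K)\,du'$ be Jacobi's zeta function. The phase $u\in(-K,K]$ of a point on its cycle is fixed by (\ref{sn}) and has the sign of $\sin\phi$. We define the corrected invariant
\begin{equation}
\tilde X=X-\frac{2f(\rho)}{\pi\rho}\,K\,Z(u).
\label{Xtilde}
\end{equation}

\noindent{\bf Theorem 2.} {\it Let $(a_1,a_2,\xi)$ lie in a compact set of regular triples and let $0<\delta<1$. Along every solution of (\ref{prec}), (\ref{precL}) and (\ref{rate}), $x$ has a limit $x_\infty$ as $\rho\to\infty$, and for all $\rho\ge\rho_0$}
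\begin{equation}
|X-x_\infty|\le\frac{C\,\delta}{\rho\,(1+\delta\rho)^3}.
\label{bound1}
\end{equation}
{\it If $\epsilon=0$, then also}
\begin{equation}
|\tilde X-x_\infty|\le\frac{C\,\delta}{\rho^3(1+\delta\rho)^4}.
\label{bound2}
\end{equation}
{\it The constant $C$ depends only on $C_0$ and on the compact set.}

\medskip\noindent{\it Proof.} Say that a function has {\it order} $n$ if it is $(1+B)^{-n}$ times a smooth function on $\cS\times[0,1]$. Since $d\beta/dB=(1+B)^{-2}$, the derivative $\partial_B$ at fixed $z$ raises the order by one. By Lemma 2, $\partial_BX$ has order 2 and $1/\omega$ has order 1.

The Hamiltonian flow $\Phi_\vartheta$ of $X$ is the flow of $H$ slowed by the factor $\omega$. It has period $2\pi$ and is smooth in $\beta$. For a function $F$ with $\av F=0$ define
\[
{\cal I}F=\frac1{2\pi\omega}\int_0^{2\pi}(\vartheta-\pi)\,F\circ\Phi_\vartheta\,d\vartheta .
\]
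Then $\av{{\cal I}F}=0$, and an integration by parts shows that $d({\cal I}F)/d\tau=F$ at fixed $B$. The operator ${\cal I}$ raises the order by one.

By (\ref{derivs}), $\partial_BX$ has zero mean, so $G={\cal I}\,\partial_BX$ is defined and has order 3. From (\ref{sn}), $x-\av x=-(x_3-x_-)Z'(u)$. As $Z$ is odd and periodic,
\[
G=-\frac{(x_3-x_-)Z}{\lambda\omega}=-\frac{2KZ}{\pi B}.
\]
Thus $\tilde X=X+\delta fG$. Along a solution,
\[
\frac{dX}{d\rho}=\delta\,\partial_BX,\qquad
\frac{dG}{d\rho}=-\frac{1+\epsilon}f\,\partial_BX+\delta\,\partial_BG,
\]
and therefore
\begin{equation}
\frac{d\tilde X}{d\rho}=-\delta\epsilon\,\partial_BX+\delta f'G+\delta^2f\,\partial_BG .
\label{drift}
\end{equation}
Because $\delta\rho\le1+B\le2\rho$, each term on the right is at most $C\delta\rho^{-2}(1+B)^{-3}$ in absolute value. Hence $\tilde X$ converges as $\rho\to\infty$, and it differs from its limit by at most $C\delta\rho^{-1}(1+B)^{-3}$. The term $\delta fG$ obeys the same bound. Since $X-x\to0$, the limit is also that of $x$, and (\ref{bound1}) follows.

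Now let $\epsilon=0$. The functions $G$ and $\partial_BG$ are odd under $\phi\to-\phi$. This reflection maps each cycle to itself and reverses time, so both have zero mean. Put
\[
Y=\delta ff'\,{\cal I}G+\delta^2f^2\,{\cal I}\,\partial_BG .
\]
The change of $Y$ due to the motion of $z$ cancels (\ref{drift}), leaving $d(\tilde X+Y)/d\rho=\partial_\rho Y|_z$. The functions ${\cal I}G$ and ${\cal I}\,\partial_BG$ have orders 4 and 5. Using $\delta/(1+B)\le1/\rho$, we find
\[
|Y|\le\frac{C\delta}{\rho^3(1+B)^4},\qquad |\partial_\rho Y|\le\frac{C\delta}{\rho^4(1+B)^4}.
\]
Integration from $\rho$ to infinity gives (\ref{bound2}). $\Box$

\medskip
At fixed masses the two errors fall as $r^{-2}$ and $r^{-7/2}$. Uniformly in the mass ratio they are $O(r^{-1})$ and $O(r^{-2})$. Both also tend to zero as $\delta\to0$ at any fixed separation.

We have not computed $C$, and we claim no uniformity as $|\xi|\to|a_1-a_2|$. Some restriction of this kind is to be expected, since an exactly up-down binary stays aligned while its neighbors leave through the up-down instability \cite{Gerosa15b}. The bounds also say nothing about the higher PN terms omitted from (\ref{prec}).

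\section{Consequences for the Merger}

\subsection{Nearly Equal Masses}
\label{equal}

For exactly equal masses the tilts at infinity do not exist, while for $\delta>0$ they do. Johnson-McDaniel \et \cite{JKG22} found numerically that near equal masses the evolution depends on $L$ essentially through $(1-m_2/m_1)L$. Equation (\ref{spins}) explains this, since at fixed $a_i$ and $\xi$ the function $\cX$ involves the masses and the separation only through $B$. A binary with small $\delta$ runs from $B=\infty$ almost to $B=0$, and the outcome can be written down at once.

\medskip\noindent{\bf Corollary 1.} {\it Under the hypotheses of Theorem 2,}
\begin{equation}
\fl\qquad |\vec\chi_1+\vec\chi_2|=\max\left(\chi_2+\chi_1\cos\theta_{1\infty},\ \chi_1-\chi_2\cos\theta_{2\infty}\right)+O(\delta\sqrt r).
\label{law}
\end{equation}
{\it If the tilts are instead specified at a finite separation $r_i>r$, there is a further error $O(1/(\delta\sqrt{r_i}))$.}

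\medskip\noindent{\it Proof.} Let $s=|\vec a_1+\vec a_2|$. At $B=0$ we have $2h=s^2-a_1^2-a_2^2$, and (\ref{cubic}) is a quadratic with leading coefficient $-s^2$. Hence $\omega=s$, and (\ref{derivs}) gives $d\cX=dh/s=ds$. At the maximum of $H$ we have $s=a_1+a_2$ and $\cX=\xt$. Therefore
\begin{equation}
s=a_1+a_2-\xt+X(z,0).
\label{sX}
\end{equation}
By Lemma 2 and (\ref{bound1}), $X(z,0)=X(z,B)+O(B)=x_\infty+O(\delta\rho)$. Also
\[
\xt-x_\infty=\min\left[a_1(1-\cos\theta_{1\infty}),\ a_2(1+\cos\theta_{2\infty})\right].
\]
Substituting in (\ref{sX}) and using $\vec a_i=\vec\chi_i/2+O(\delta)$ gives (\ref{law}). The last statement follows from $X=x+O(1/(1+B))$ at $r_i$. $\Box$

\medskip
Equation (\ref{law}) is a classical counterpart of the rule that correlates Paschen-Back and Zeeman levels in atomic physics. The limit $\theta_{1\infty}\to0$, $\theta_{2\infty}\to\pi$ of its right-hand side gives parallel spins. This is the endpoint of the up-down instability found by Mould and Gerosa \cite{MG20}, and (\ref{law}) supplies the endpoint for generic orientations. For equal spin magnitudes, the angle $\theta_{12}$ between the spins satisfies, in the limit,
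\begin{equation}
2\cos\frac{\theta_{12}}2=1+\mu,\qquad \mu=\max(\cos\theta_{1\infty},-\cos\theta_{2\infty}).
\label{angle}
\end{equation}

\subsection{Black Hole Kicks}
\label{kicks}

The largest kicks are driven, at leading order in the spins, by the component of $\vec\Delta=\vec a_2-\vec a_1$ in the orbital plane \cite{Kidder95,Campanelli07}. By (\ref{ham}) this component is
\[
\Delta_\perp^2=a_1^2+a_2^2-2h+2Bx-(\xi-2x)^2 .
\]
Theorem 1 therefore gives its whole range, and its distribution over a cycle, in terms of the tilts at formation. In the limit of equal masses and equal spin magnitudes $\chi$, (\ref{angle}) yields
\[
\Delta_\perp\le|\vec\Delta|=\frac\chi2\sqrt{(1-\mu)(3+\mu)} .
\]
This vanishes when the heavier BH forms aligned with the orbit, whatever the tilt of its companion. It gives an analytic account of the suppression of recoils found numerically by Kesden \et \cite{KSB10b}.

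For general masses, suppression and enhancement are associated with libration of $\phi$ around $0$ and $\pi$ respectively. Gerosa \et \cite{Gerosa15} classified these morphologies and mapped the transitions between them numerically. We can now locate the transitions exactly. Let $X_{\rm top}(B)$ and $X_{\rm bot}(B)$ be the values of $X$ at the poles $\xt$ and $\xb$.

\medskip\noindent{\bf Corollary 2.} {\it In the precession-averaged inspiral, $\phi$ librates around $0$ if $x_\infty$ exceeds both $X_{\rm top}$ and $X_{\rm bot}$. It librates around $\pi$ if $x_\infty$ is below both, and circulates if $x_\infty$ lies between them. Each threshold is crossed at most once, so there are at most two transitions.}

\medskip\noindent{\it Proof.} The cycle meets $\sin\phi=0$ only at $x_\pm$. If it misses the poles, $P<0$ on $(x_+,\xt]$, so $N$ has no zero on $[x_+,\xt]$. Hence $\phi=0$ at $x_+$ exactly when $N(\xt)>0$. Now $N(\xt)$ is $h$ minus the value of $H$ at that pole, so by monotonicity of $\cX$ this condition reads $x_\infty>X_{\rm top}$. Likewise, $\phi=0$ at $x_-$ exactly when $x_\infty>X_{\rm bot}$. Equal values of $\phi$ at the two turning points mean libration, and different values mean circulation.

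The poles are not fixed points at finite $B$, so $\xb<\av x<\xt$ on the cycles through them. By (\ref{derivs}), $X_{\rm top}$ is then strictly increasing in $B$ and $X_{\rm bot}$ is strictly decreasing. $\Box$

\subsection{Spin Flips and the Spin of the Final Black Hole}
\label{final}

The direction of the final spin is commonly approximated by that of $\vec J$ late in the inspiral \cite{BR09}. The flip angle $\psi$ between $\vec S_1$ and $\vec J$ follows from (\ref{ham}):
\begin{equation}
\cos\psi=\frac{m_1a_1^2+m_2h+m_2^2\rho\,x}{a_1J}.
\end{equation}
Here $h$ and $J$ are fixed by the formation tilts through (\ref{main}) and (\ref{J}). The extreme flips at a given separation occur at $x=x_\pm$.

For the magnitude, consider the formula of Barausse and Rezzolla \cite{BR09}. It has the form $\chi_f=|\vec S+\eta\ell\hat L|$, where $\ell$ is a fitted function of the mass ratio, $S^2$ and $\vec S\cdot\hat L$. Its inputs are
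\[
S^2=S_1^2+S_2^2+2\eta(h-Bx),\qquad \vec S\cdot\hat L=m_2\xi+\delta x .
\]
These are now known from the formation tilts, up to the phase on the cycle. In the limit of Corollary 1 the phase drops out, and
\begin{equation}
\chi_f=\frac14\sqrt{|\vec\chi_1+\vec\chi_2|^2+4\ell\xi+\ell^2},
\end{equation}
with the first term given by (\ref{law}).

The inspiral changes this term substantially. Take equal magnitudes $\chi$, with one spin formed along $\hat L$ and the other in the orbital plane. Holding the angles fixed would give $|\vec\chi_1+\vec\chi_2|=\sqrt2\,\chi$. The correct value is $2\chi$ if the aligned hole is the heavier one, and $\chi$ if it is the lighter one. This remains true for arbitrarily small $\delta$, provided the binary forms at $r_i\gg\delta^{-2}$.

\section{Gravitational Wave Observatories and Simulations}

\subsection{Tilts at Formation}

Given masses and spins at a reference separation, one computes $\xi$, $B$ and $h$ from their definitions, solves the cubic (\ref{cubic}), and evaluates (\ref{closed}). This replaces the numerical integration of (\ref{ode}). Equation (\ref{Xtilde}) adds the leading dependence on the precession phase, which (\ref{ode}) discards.

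Populations can be treated in the same way. Suppose the tilts at infinity have density $p(\cos\theta_{1\infty},\cos\theta_{2\infty})$, and the phase $\vartheta$ on each cycle is uniformly distributed. The pair $(X,\vartheta)$ is canonical, so $d\xi\,dx\,d\phi=d\xi\,dX\,d\vartheta$. In the precession-averaged inspiral, the density of $(\cos\theta_1,\cos\theta_2,\phi)$ at any separation is therefore
\begin{equation}
\frac1{2\pi}\;p\!\left(\frac X{a_1},\frac{\xi-X}{a_2}\right),
\end{equation}
with no Jacobian factor. For constant $p$ this reduces to the known preservation of isotropy \cite{KSB10a,Colin26}.

\subsection{The History of a Typical Simulation}

Marronetti and Tichy \cite{MT11} present a simulation with equal masses, $\vec\chi_1=(0.5196,0,0.3)$ and $\vec\chi_2=(0,0.5196,-0.3)$. Taking $\hat L$ along the $z$ axis, the magnitudes are $0.6$, the tilts are $60^\circ$ and $120^\circ$, and $\cos\theta_{12}=-1/4$. Since $\xi=0$ the triple is not regular, so we use the continuous extension of Theorem 1 rather than the error bounds.

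Regard this binary as the limit of one with slightly unequal masses. Because $\xi=0$, we have $\mu=\cos\theta_{1\infty}=-\cos\theta_{2\infty}$, and (\ref{angle}) gives $\mu=\sqrt{3/2}-1$. The simulation thus represents binaries that formed with the heavier BH tilted by about $77^\circ$ and the lighter one by about $103^\circ$.

\section{Summary}

We have solved the precession-averaged 2PN inspiral of a spinning BBH. The area enclosed by a nutation cycle is conserved, and it determines the tilts at infinite separation through (\ref{main}) and (\ref{closed}). For regular binaries we proved that the same formula holds without the precession average, up to errors bounded uniformly in the mass ratio, and we obtained the first correction. The solution locates the changes of precession morphology and reduces to the elementary law (\ref{law}) for nearly equal masses.

Explicit values of the error constants, the non-adiabatic passage close to the up-down configuration, and the effect of precession terms beyond 2PN order are not treated here. Within the 2PN model, the inputs that remnant formulas need can now be obtained from the spins at formation, up to the precession and orbital phases, without integrating a differential equation.

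\end{document}
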